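\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathrm G}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Spin}{{\mathrm{Spin}}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\st}{\ |\ }
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

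\numberwithin{equation}{section}

\title[Conjugate points of even multiplicity]{Left-invariant metrics whose conjugate points have even multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodski asked whether a left-invariant metric on a compact Lie group is bi-invariant as soon as all of its geodesic segments have even index.
We prove that it is for $\G_2$, $\Spin(5)$ and $\Spin(7)$, with no symmetry or pinching assumption.
On every odd orthogonal group, we show that such a metric can differ from a bi-invariant one only by a $4$-form.
The proof applies Smith theory to the rotation of loops, and shows that the norm of such a metric is a tight function on each adjoint orbit.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By the Morse Index Theorem, the index of a geodesic segment is the number of interior points conjugate to its initial point, counted with multiplicity.
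Hence all geodesic segments of a Riemannian manifold have even index exactly when all conjugate points have even multiplicity.
We shall call a metric with this property {\em even}.

The basic example is a bi-invariant metric on a compact Lie group $\G$, where the conjugate points come from the root planes.
This is how Bott proved that the loop space of a simply connected $\G$ has torsion-free homology, concentrated in even degrees \cite{Bott}.
More generally, Bott and Samelson showed that the energy on the space of paths between two generic points of a compact symmetric space is a perfect Morse function over $\Z_2$ \cite{BS}.
Complete Riemannian manifolds with the latter property are called {\em pointwise taut}. They were introduced by Terng and Thorbergsson, who raised the question of whether the compact simply connected ones are symmetric \cite{TT}.
Tautness was later characterized by Wiesendorf in terms of the fibers of the exponential map \cite{Wie}.

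\smallskip

In the list of open problems \cite{MP}, Gorodski asked for a converse to Bott's observation: must an even left-invariant metric on a compact connected Lie group be bi-invariant?
The question is naturally posed for simple groups, see Section \ref{SecRem}.
The geodesics of a general left-invariant metric are not known explicitly, so that its conjugate points cannot be computed.
We know of no answer in the literature for a simple group of rank at least two.

Here we answer the question for three such groups, one of them exceptional, and we reduce it to a question about $4$-forms for all groups of type $B$.
We identify $\so(n)$ with $\Lambda^2\R^n$, and we denote by $\langle\cdot,\cdot\rangle$ its standard inner product, which is $\Ad$-invariant.

\begin{mtheorem}
Let $g$ be an even left-invariant metric on a compact connected Lie group $\G$.
If the Lie algebra of $\G$ is $\fg_2$, $\so(5)$ or $\so(7)$, then $g$ is bi-invariant.

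Moreover, if the Lie algebra of $\G$ is $\so(n)$, with $n\geq3$ odd, then there are a constant $c>0$ and a $4$-form $\Psi$ on $\R^n$ such that
\begin{equation}\label{fourform}
g(v,w) = c\,\langle v,w\rangle + \Psi(v\wedge w),\qquad v,w\in\Lambda^2\R^n,
\end{equation}
and either $\Psi=0$ or $\imath_u\Psi\neq0$ for every non-zero $u\in\R^n$.
\end{mtheorem}

This is a partial answer. We do not exclude a non-zero $\Psi$ when $n\geq9$, and we do not decide the question for the other simple groups of rank at least two.

On a compact simply connected Lie group, a metric is even if and only if it is pointwise taut.
One implication is the lacunary principle of Morse theory, and the other holds because the loop space has no homology in odd degrees.
We thus obtain the following case of the problem of Terng and Thorbergsson.

\begin{corollary*}
The only pointwise taut left-invariant metrics on $\G_2$, $\Sp(2)\cong\Spin(5)$ and $\Spin(7)$ are the bi-invariant ones.
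\end{corollary*}

Section \ref{Proof} contains the proof of the Main Theorem.
A left-invariant metric may have no non-trivial isometry fixing the identity, but the circle still acts on the based loops by rotation, and it preserves their energy.
The fixed points of this action form adjoint orbits. We deduce that the sublevel and superlevel sets of the norm of an even metric on an adjoint orbit inject in $\Z_2$-homology.
Passing perfectness to a fixed point set by means of the Smith--Floyd inequality is an idea of Duistermaat \cite{Dui}, which was applied to taut representations in \cite{GT}.
The norm is also invariant under $v\mapsto -v$, and we show that these two properties force it to be constant on an orbit which is an odd-dimensional complex quadric.
This proves \eqref{fourform} and settles the case of $\G_2$. Two further arguments remove $\Psi$ when $n=5$ and $n=7$.

\smallskip

In Section \ref{SecRem}, we record what the method gives in arbitrary rank.

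\begin{proposition}\label{PropRank}
Let $g$ be an even left-invariant metric on a compact connected simple Lie group $\G$.
\begin{enumerate}[1)]
\item\label{PropRank1} If $\G=\SO(n)$, with $n$ odd, and the basis $\{e_i\wedge e_j\}_{i<j}$ is $g$-orthogonal, then $g$ is bi-invariant.
\item\label{PropRank2} If the Weyl group of $\G$ contains $-\Id$, then the largest and the smallest eigenvalue of $g$ with respect to a bi-invariant metric have multiplicity at least three.
\end{enumerate}
\end{proposition}

\medskip

{\bf Notation.} We write $\fg$ for the Lie algebra of $\G$, $e$ for its identity, $\exp$ for the Lie group exponential and $d$ for the distance of $g$.
Homology and cohomology have coefficients in $\Z_2$, unless otherwise stated.
We denote by $\cQ_n\subset\Lambda^2\R^n$ the set of unit decomposable bivectors, that is, the Grassmannian of oriented $2$-planes in $\R^n$.

\section{Proof of the Main Theorem}\label{Proof}

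Being even and being bi-invariant are unaffected by coverings, so we are free to replace $\G$ by any compact connected group with the same Lie algebra.
In the first two subsections, $\G$ is an arbitrary compact simply connected Lie group and $g$ is an even left-invariant metric on it.

\subsection{The sublevel sets of the energy}
For $q\in\G$, let $\cP_q$ be the space of paths $\gamma:[0,1]\to\G$ of class $H^1$ from $e$ to $q$. We let $E(\gamma)=\int_0^1 g(\dot\gamma,\dot\gamma)\,dt$ and $\cP_q^a \coloneqq\{\gamma\in\cP_q\st E(\gamma)<a\}$.
The homotopy type of $\cP_q$ does not depend on $q$.

If $q$ is not conjugate to $e$ along any geodesic, then $E$ is a Morse function on $\cP_q$ with only even indices.
By the lacunary principle (see e.g.~\cite{Mil}), over any field the space $\cP_q$ has no homology in odd degrees, and the maps $H_*(\cP_q^a)\to H_*(\cP_q)$ are injective.
Such points $q$ are dense by Sard's Theorem, and this allows one to pass to $q=e$.

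\begin{lemma}\label{inject}
Over any field, the map $H_*(\cP_e^a)\to H_*(\cP_e)$ is injective for every $a>0$.
\end{lemma}
\begin{proof}
A class in the kernel comes from a class $\alpha\in H_*(\cP_e^b)$, for some $b<a$.
Choose a point $q$ as above, with $\delta\coloneqq d(e,q)$ so small that
\[
b'\coloneqq\frac{b}{1-\delta}+\delta \quad\text{satisfies}\quad \frac{b'}{1-\delta}+\delta<a,
\]
and let $\sigma$ be a minimal geodesic from $e$ to $q$.
Running through a path in time $1-\delta$ and then through $\sigma$ in time $\delta$ defines a map $\cP_e\to\cP_q$, which sends $\cP_e^b$ into $\cP_q^{b'}$.
The reversed geodesic defines in the same way a map $\cP_q^{b'}\to\cP_e^a$.
Letting $q$ slide back to $e$ along $\sigma$, we see that the composition $\cP_e^b\to\cP_e^a$ is homotopic to the inclusion.
The image of $\alpha$ vanishes in $H_*(\cP_q)$, hence in $H_*(\cP_q^{b'})$, hence in $H_*(\cP_e^a)$.
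\end{proof}

We now use broken geodesics. Let $r$ be the injectivity radius of $g$ and let $N$ be a power of $2$. On the closed manifold
\[
X\coloneqq\{(x_1,\ldots,x_N)\in\G^N\st x_1\cdots x_N=e\},
\]
we consider the function $E_N\coloneqq N\sum_i d(e,x_i)^2$, which is smooth where $E_N<Nr^2$.
If $a<Nr^2$ is a regular value, then $X^a\coloneqq\{E_N\leq a\}$ is a compact manifold with boundary.
To a point of $X^a$ we associate the broken geodesic loop passing through $x_1\cdots x_i$ at time $i/N$. Its energy is $E_N$, by left-invariance.
This identifies the interior of $X^a$ with a deformation retract of $\cP_e^a$, see \cite[\S16]{Mil}.
By Lemma \ref{inject}, the homology of $X^a$ injects into that of $\cP_e$ over any field. In particular, it vanishes in odd degrees.

The cyclic shift $\tau(x_1,\ldots,x_N)=(x_2,\ldots,x_N,x_1)$ preserves $X$ and $E_N$. Its fixed point set in $X^a$ is
\begin{equation}\label{fixed}
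F^a\cong\{x\in\G\st x^N=e,\ N^2d(e,x)^2\leq a\}.
\end{equation}

\begin{lemma}\label{Smith}
If $0<a<b<Nr^2$ are regular values of $E_N$, then $H_j(F^a)=0$ and $H_j(F^b,F^a)=0$ for every odd $j$.
\end{lemma}
\begin{proof}
On loops, $\tau$ is given by $\gamma\mapsto\gamma(s)^{-1}\gamma(\cdot+s)$ with $s=1/N$. Letting $s$ go to $0$, we see that this self-map of $\cP_e$ is homotopic to the identity.
As the rational homology of $X^a$ injects into that of $\cP_e$, the map $\tau$ acts trivially on it.
The Lefschetz number of a periodic diffeomorphism is the Euler characteristic of its fixed point set, so $\chi(F^a)=\chi(X^a)$, and likewise $\chi(F^b)=\chi(X^b)$.

The map $H_*(X^a)\to H_*(X^b)$ is injective, so $H_*(X^b,X^a)$ vanishes in odd degrees.
The Smith--Floyd inequality states that the total $\Z_2$-Betti number of a pair does not increase on passing to the fixed points of an involution, see \cite[Ch.~III]{Bre}.
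Since $\tau$ generates a cyclic $2$-group, we can apply it repeatedly, and we get
\[
\dim H_*(F^b,F^a)\leq\dim H_*(X^b,X^a)=\chi(X^b)-\chi(X^a)=\chi(F^b,F^a).
\]
This is possible only if $H_*(F^b,F^a)$ vanishes in odd degrees. The same argument applies to the pair $(X^a,\emptyset)$.
\end{proof}

\subsection{The norm is tight on adjoint orbits}
We say that a continuous function $f$ on a closed manifold $\cO$ is {\em tight} if, for every $c\in\R$, the homology of each of the sets $\{f<c\}$ and $\{f>c\}$ injects into $H_*(\cO)$.

\begin{lemma}\label{limit}
Let $f_k\to f$ uniformly on $\cO$. Assume that, for each $k$, the homology of $\{f_k<c\}$ and of $\{f_k>c\}$ injects into $H_*(\cO)$ for a dense set of values $c$. Then $f$ is tight.
\end{lemma}
\begin{proof}
A cycle in $\{f<c\}$ lies in $\{f<c-3\delta\}$, for some $\delta>0$. Choose $k$ with $|f_k-f|<\delta$ and an admissible value $c'\in(c-2\delta,c-\delta)$. Then
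\[
\{f<c-3\delta\}\subseteq\{f_k<c'\}\subseteq\{f<c\}.
\]
If the cycle bounds in $\cO$, it bounds in the middle set, and thus in $\{f<c\}$. Superlevel sets are treated in the same way.
\end{proof}

\begin{proposition}\label{tight}
The function $f(v)=\sqrt{g(v,v)}$ is tight on every adjoint orbit $\cO\subset\fg$.
\end{proposition}
\begin{proof}
We may assume that $\cO\neq\{0\}$. Suppose first that $\exp v=e$ for $v\in\cO$, and let
\[
f_N(v)\coloneqq N\,d\left(e,\exp(v/N)\right),\qquad v\in\cO.
\]
Then $f_N\leq f$, and $f_N\to f$ uniformly as $N$ runs over the powers of $2$.
For large $N$, the function $f_N$ is smooth, $\max f^2<Nr^2$, and $v\mapsto\exp(v/N)$ is a diffeomorphism from $\cO$ onto a conjugacy class.
The equation $x^N=e$ defines a finite union of conjugacy classes, so this class is one of its connected components.

Choose a regular value $b$ of $E_N$ with $\max f^2<b<Nr^2$. Let $c\in(0,\sqrt b)$ be a regular value of $f_N$ such that $a=c^2$ is a regular value of $E_N$, and let
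\[
U=\{f_N\leq c\},\qquad U'=\{f_N\geq c\}.
\]
By \eqref{fixed}, the pair $(\cO,U)$ is an open and closed part of $(F^b,F^a)$. Lemma \ref{Smith} shows that $H_*(U)$ and $H_*(\cO,U)$ vanish in odd degrees.
Since $\dim\cO$ is even, excision and Lefschetz duality give the same for $H_*(\cO,U')$ and $H_*(U')$.
Therefore, the homology of $U$ and that of $U'$ inject into $H_*(\cO)$, and the same holds for their interiors.
For $c\notin(0,\sqrt b)$ this is obvious. By Sard's Theorem and Lemma \ref{limit}, $f$ is tight.

An arbitrary $v\in\fg$ is a limit of vectors $v_k$ which lie in the same open face of a Weyl chamber and generate closed one-parameter subgroups.
They have the same centralizer $\mathrm{L}\subseteq\G$ as $v$. The functions $x\mathrm{L}\mapsto f(\Ad(x)v_k)$ on $\G/\mathrm{L}$ are tight, by the first part of the proof and the homogeneity of $f$. We conclude using Lemma \ref{limit} again.
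\end{proof}

\subsection{Tight functions on quadrics}
The Grassmannian $\cQ_n$ is a complex quadric of real dimension $2(n-2)$, and it has no homology in odd degrees.
Let $h$ be the Euler class of its tautological plane bundle. We recall that $H^*(\cQ_{2m+1};\Q)=\Q[h]/(h^{2m})$.
The map $v\mapsto-v$ is a free involution of $\cQ_n$.

\begin{lemma}\label{large}
Let $K\subseteq\cQ_n$ be a non-empty compact submanifold, possibly with boundary, such that $K=-K$ and $H_*(K)\to H_*(\cQ_n)$ is injective.
Then $H^j(K)\neq0$ for some $j\geq n-2$.
\end{lemma}
\begin{proof}
The circle bundle of the tautological bundle is the Stiefel manifold of $2$-frames in $\R^n$, which is $(n-3)$-connected.
By the Gysin sequence, in degrees less than $n-2$ the cohomology of $\cQ_n$ is spanned by the powers of the reduction of $h$ modulo $2$.
This reduction is a second Stiefel--Whitney class, so it is pulled back from the Grassmannian $\cQ_n/\pm$ of unoriented planes.

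Assume that the claim fails. As $H^*(\cQ_n)\to H^*(K)$ is onto, so is $H^*(K/\pm)\to H^*(K)$.
The Gysin sequence of the double covering $K\to K/\pm$ then shows that multiplication by its characteristic class $w\in H^1(K/\pm)$ is injective.
Hence no power of $w$ vanishes, which is absurd.
\end{proof}

\begin{proposition}\label{constant}
If $n$ is odd, every smooth tight function $f$ on $\cQ_n$ satisfying $f(-v)=f(v)$ is constant.
\end{proposition}
\begin{proof}
Let $n=2m+1$. If $f$ is not constant, we choose a regular value $c$ with $\min f<c<\max f$, and we let $K$ be one of the sets $\{f\leq c\}$ and $\{f\geq c\}$.
By tightness, $H_*(K)$ and $H_*(\cQ_n,K)$ vanish in odd degrees. The same is then true with rational coefficients.
It follows that $H^*(K;\Q)$ is generated by $h$ and, comparing Euler characteristics, that $K$ has the same Betti numbers over $\Q$ and over $\Z_2$.

By Lemma \ref{large}, we have $H^{2j}(K;\Q)\neq0$ for some $j\geq m$. Thus $1,h,\ldots,h^m$ are all non-zero on $K$, and $\chi(K)\geq m+1$.
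The level set $\{f=c\}$ is a closed manifold of odd dimension, so its Euler characteristic is zero. We obtain the contradiction
\[
2m=\chi(\cQ_n)=\chi(\{f\leq c\})+\chi(\{f\geq c\})\geq 2m+2. \qedhere
\]
\end{proof}

We shall combine this result with the following standard fact, which expresses that an algebraic curvature tensor is determined by its sectional curvatures (see e.g.~\cite{Tho}).

\begin{lemma}\label{Thorpe}
If a symmetric bilinear form $b$ on $\Lambda^2\R^n$ satisfies $b(v,v)=0$ for all $v\in\cQ_n$, then $b(v,w)=\Psi(v\wedge w)$ for a $4$-form $\Psi$.
\end{lemma}

Let $\fg=\so(n)$, with $n$ odd. Then $\cQ_n$ is an adjoint orbit, and Propositions \ref{tight} and \ref{constant} show that $g(v,v)$ equals a constant $c$ on it.
Applying Lemma \ref{Thorpe} to $g-c\langle\cdot,\cdot\rangle$, we obtain \eqref{fourform}.

\subsection{The group $\G_2$}\label{SecG2}
We identify vectors and covectors on $\R^7$, and we write $e_{ij}=e_i\wedge e_j$, and so on. The group $\G_2\subset\SO(7)$ is the stabilizer of
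\[
\varphi=e_{123}+e_1\wedge\omega_1+e_2\wedge\omega_2+e_3\wedge\omega_3,
\]
where $\omega_1=e_{45}+e_{67}$, $\omega_2=e_{46}-e_{57}$ and $\omega_3=-e_{47}-e_{56}$.
It acts transitively on $\cQ_7$, and the orthogonal complement of $\fg_2$ in $\Lambda^2\R^7$ is $\{\imath_u\varphi\st u\in\R^7\}$, see e.g.~\cite{Har}.

Let $p:\Lambda^2\R^7\to\fg_2$ be the orthogonal projection. Then $p(\cQ_7)$ is an adjoint orbit of $\G_2$. The identity
\[
p(e_{23})=\tfrac13\left(2e_{23}-e_{45}-e_{67}\right)
\]
shows that $v\in\cQ_7$ is the oriented plane in which $p(v)$ rotates fastest. Hence $p$ is a diffeomorphism from $\cQ_7$ onto this orbit.

\begin{proposition}
An even left-invariant metric $g$ on $\G_2$ is bi-invariant.
\end{proposition}
\begin{proof}
By Propositions \ref{tight} and \ref{constant}, the function $g(pv,pv)$ is constant on $\cQ_7$. After rescaling $g$, it agrees there with $\langle pv,pv\rangle$.
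By Lemma \ref{Thorpe}, there is a $3$-form $\beta$ such that
\[
g(pv,pw)-\langle pv,pw\rangle=*(\beta\wedge v\wedge w),\qquad v,w\in\Lambda^2\R^7.
\]
Taking $v=\imath_u\varphi$, with $u\neq0$, we get $\beta\wedge\imath_u\varphi=0$, whence $\imath_u\beta\wedge\imath_u\varphi=0$.
The $2$-form $\imath_u\varphi$ is non-degenerate on the $6$-dimensional space $u^\perp$, so the wedge product with it is injective on $\Lambda^2u^\perp$.
Thus $\imath_u\beta=0$ for every $u$, and $\beta=0$.
\end{proof}

\subsection{Degenerate $4$-forms and the group $\Spin(5)$}
Let $\G=\Spin(n)$, with $n$ odd, and normalize $c=1$ in \eqref{fourform}.
We write $g=\langle A\cdot,\cdot\rangle$, where $A=\Id+\widehat\Psi$ and $\langle\widehat\Psi v,w\rangle=\Psi(v\wedge w)$.
A curve $\gamma$ is a geodesic if and only if $y=\gamma^{-1}\dot\gamma$ solves the Euler equation
\begin{equation}\label{Euler}
A\dot y=[Ay,y].
\end{equation}
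If $v\in\cQ_n$, then $\widehat\Psi v$ belongs to $\Lambda^2v^\perp$, where $v^\perp\subset\R^n$ is the orthogonal complement of the plane $v$.
Hence $[Av,v]=0$, and $\gamma_v(t)=\exp(tv)$ is a geodesic.

The linearization of \eqref{Euler} at $y\equiv v$ is $\dot w=Lw$, where
\[
Lw=A^{-1}\left([Aw,v]+[Av,w]\right).
\]
In the left trivialization, the corresponding Jacobi field $\xi$ satisfies $\dot\xi+[v,\xi]=w$.
Therefore, the multiplicity of $\gamma_v(t)$ as a conjugate point is the nullity of
\[
\Xi_t\coloneqq\int_0^te^{(s-t)\ad v}\,e^{sL}\,ds.
\]
Let $\fm\coloneqq[\fg,v]=T_v\cQ_n$. Since all points of $\cQ_n$ are equilibria of \eqref{Euler}, we have $L|_\fm=0$. Moreover, $(\ad v)^2=-\Id$ on $\fm$.
Thus $\Xi_t$ preserves $\fm$, and its restriction to $\fm$ is zero for $t\in2\pi\Z$ and invertible otherwise.

We need the following result of Wiesendorf \cite{Wie}: if a closed submanifold of a complete Riemannian manifold is taut, then the energy on the space of paths joining it to {\em any} given point is a Morse--Bott function.
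Here taut means that the energy is a perfect Morse function, over some field, whenever the given point is not focal.
As $g$ is even, this applies to the submanifold $\{e\}$. In particular, the index is constant along any connected family of critical points of $E$ on $\cP_e$.

\begin{proposition}\label{degenerate}
If $\imath_u\Psi=0$ for a unit vector $u\in\R^n$, then $\Psi=0$.
\end{proposition}
\begin{proof}
The operator $\widehat\Psi$ vanishes on $\R^n\wedge u$ and takes values in $\Lambda^2u^\perp$. We assume that $\Psi\neq0$, and we compare two geodesics $\gamma_v$ on the interval $[0,2\pi k]$.

First, let $v=u'\wedge u$, where $u'$ is a unit vector orthogonal to $u$. Then $Av=v$ and $ALw=[\widehat\Psi w,v]$.
This bracket belongs to $\fm\cap(\R^n\wedge u)$, where $A$ is the identity. Hence $L(\fg)\subseteq\fm$, and $\Xi_t$ induces $t\,\Id$ on $\fg/\fm$.
The index of $\gamma_v$ is then exactly $(k-1)\dim\cQ_n$.

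Next, choose $v\in\cQ_n\cap\Lambda^2u^\perp$ with $\widehat\Psi v\neq0$.
There is a plane $W_0\subset\R^n$, orthogonal to $v$ and to $u$, in which $\widehat\Psi v$ rotates with some speed $\kappa>0$.
On $W\coloneqq W_0\wedge u$, we have $A=\Id$, $\ad v=0$ and $L=\ad(\widehat\Psi v)$. Hence $\Xi_{2\pi/\kappa}$ vanishes on $W$.
As $W\cap\fm=\{0\}$, the index of $\gamma_v$ is at least $(k-1)\dim\cQ_n+2$ when $k>1/\kappa$.

For even $k$, the geodesics $\gamma_v|_{[0,2\pi k]}$, $v\in\cQ_n$, form a connected family of loops at $e$. They must all have the same index, a contradiction.
\end{proof}

This completes the proof of the second part of the Main Theorem.
Every $4$-form on $\R^5$ is annihilated by a non-zero vector, so the case $\fg=\so(5)$ follows as well.

\subsection{The group $\Spin(7)$}
Here we use a second adjoint orbit, which is a quadric of even complex dimension.

\begin{lemma}\label{G2inv}
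An even left-invariant metric on $\Spin(7)$ is invariant under the adjoint action of a subgroup conjugate to $\G_2$.
\end{lemma}
\begin{proof}
We use the following facts on the spin representation $\R^8$, see e.g.~\cite{Har}.
The group $\Spin(7)$ acts transitively on $\cQ_8$, and the stabilizer of a non-zero spinor is conjugate to $\G_2$.
Clifford multiplication identifies $\Lambda^4\R^7$ with the traceless symmetric endomorphisms of $\R^8$, the inner product being $\frac18$ of the trace form.
Let $S$ be the endomorphism corresponding to the form $\Psi$ in \eqref{fourform}. We may assume that $S\neq0$.

Let $\cO$ be the adjoint orbit of $e_{12}+e_{34}+e_{56}$. Clifford multiplication by $v\in\cO$ has the simple eigenvalues $\pm3i$ and the triple eigenvalues $\pm i$.
The former determine an oriented plane $P(v)\in\cQ_8$, and $P(-v)=-P(v)$.
The equivariant map $P:\cO\to\cQ_8$ is a covering, as both spaces are homogeneous of dimension $12$. Since $\cQ_8$ is simply connected, $P$ is a diffeomorphism.
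If $\Pi$ is the orthogonal projection onto $P(v)$, the Clifford identity $v\cdot v=-3+v\wedge v$ shows that $v\wedge v$ acts as $2\,\Id-8\Pi$. Therefore
\[
g(v,v)=3c-\tr(S\Pi).
\]
By Proposition \ref{tight}, the function $\tr(S\Pi)$ is tight on $\cQ_8$.

Let $k_1,\ldots,k_l$ be the multiplicities of the eigenvalues of $S$, listed from the largest eigenvalue to the smallest, so that $l\geq2$. Let $K\subset\cQ_8$ be the set where $\tr(S\Pi)$ is maximal.
If $k_1\geq2$, then $K$ consists of the oriented planes in the first eigenspace, and $\dim K=2(k_1-2)$.
If $k_1=1$, then $K$ consists of the oriented planes spanned by the first eigenspace and a vector of the second one, so it is a sphere of dimension $k_2-1$.

In both cases $K$ is a submanifold, hence a retract of every sufficiently small superlevel set. Its homology therefore injects into $H_*(\cQ_8)$, and Lemma \ref{large} gives $\dim K\geq6$.
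Thus $k_1\geq5$ or $(k_1,k_2)=(1,7)$. Considering the minimum, we get in the same way $k_l\geq5$ or $(k_{l-1},k_l)=(7,1)$.
Since $k_1+k_l\leq8$, the endomorphism $S$ has an eigenspace of dimension $7$. Hence $S$, and with it $g$, is invariant under the stabilizer of a spinor.
\end{proof}

We may now work on $\SO(7)$, with the notation of Section \ref{SecG2}.
The $\G_2$-modules $\fg_2$ and $\fg_2^\perp$ are irreducible and inequivalent. By Lemma \ref{G2inv}, after a conjugation and a rescaling we have
\[
g=\langle A\cdot,\cdot\rangle,\qquad A^{-1}=\Id+\epsilon\,p,\qquad \epsilon>-1.
\]
The next result shows that $\epsilon=0$, and it ends the proof of the Main Theorem.

\begin{proposition}
If $\epsilon\neq0$, this metric has a conjugate point of odd multiplicity.
\end{proposition}
\begin{proof}
It follows from \eqref{Euler} that the geodesic with initial velocity $A^{-1}\mu$ is $t\mapsto\exp(t\mu)\exp(t\epsilon\,p\mu)$, cf.~\cite{DZ}.
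Suppose that
\begin{equation}\label{closed}
\exp\mu=e=\exp(\epsilon\,p\mu).
\end{equation}
Let $\fz$ be the centralizer of $\mu$ in $\so(7)$, let $\fz'$ be the centralizer of $p\mu$ in $\fg_2$, and denote by $\pi_\fz$ and $\pi_{\fz'}$ the orthogonal projections onto them.
The differential of $\exp$ at $\mu$ is $\int_0^1e^{-s\ad\mu}\,ds=\pi_\fz$, and similarly for the second factor.
Thus, the multiplicity of the conjugate point at $t=1$ is the nullity of $\pi_\fz+\epsilon\,\pi_{\fz'}$.

If $\pi_\fz w=-\epsilon\,\pi_{\fz'}w$, then $\pi_\fz w$ and $\pi_{\fz'}w$ both lie in $\fz\cap\fz'$, so they are both equal to the projection of $w$ onto $\fz\cap\fz'$.
Since $\epsilon\neq-1$, they vanish. The kernel is then $(\fz+\fz')^\perp$.
The dimension of a centralizer has the parity of the rank, so $\dim\fz$ is odd and $\dim\fz'$ is even. The multiplicity is
\[
21-\dim\fz-\dim\fz'+\dim(\fz\cap\fz')\equiv\dim(\fz\cap\fz')\pmod 2.
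\]

It remains to find $\mu$ satisfying \eqref{closed} with $\dim(\fz\cap\fz')$ odd.
For $x\in\R^3=\mathrm{span}(e_1,e_2,e_3)$, let $\rho(x)=\imath_xe_{123}$ and $\omega(x)=\sum_ix_i\omega_i$, so that $\imath_x\varphi=\rho(x)+\omega(x)$.
Given $x,y\in\R^3$, the bivector $\mu=\rho(x)+\omega(y)$ decomposes as
\[
p\mu=\tfrac13\left(2\rho(x-y)-\omega(x-y)\right),\qquad \mu-p\mu=\tfrac13\,\imath_{x+2y}\varphi.
\]
Fix an integer $j$ with $4\pi j>6\pi/|\epsilon|$, and choose $x$ and $y$ with
\[
|x|=|y|=2\pi j,\qquad |x-y|=6\pi/|\epsilon|.
\]
Then \eqref{closed} holds, and $x,y$ are linearly independent.

An element of $\fz\cap\fz'$ belongs to $\fg_2$ and commutes with both components of $\mu$.
It annihilates $x+2y$, and it also annihilates $x-y$, which spans the kernel of $p\mu$.
As it preserves $\varphi$, it annihilates the cross product of $x$ and $y$, and hence all of $\R^3$.
The elements of $\fg_2$ with this property are the anti-self-dual $2$-forms on $\mathrm{span}(e_4,\ldots,e_7)$, and they do commute with $\mu$ and $p\mu$.
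Therefore $\dim(\fz\cap\fz')=3$.
\end{proof}

\section{Remarks on the remaining groups}\label{SecRem}
In this section, we prove Proposition \ref{PropRank} and we comment on groups that are not simple.

\smallskip

Claim \ref{PropRank1}) follows from \eqref{fourform}. Indeed, $\Psi(e_i\wedge e_j\wedge e_k\wedge e_l)=g(e_i\wedge e_j,e_k\wedge e_l)$ for distinct indices, so that $\Psi=0$.

As for \ref{PropRank2}), let $V\subseteq\fg$ be the eigenspace of the largest eigenvalue, and let $\cO$ be the adjoint orbit of a non-zero vector of $V$.
The assumption on the Weyl group gives $\cO=-\cO$. The maximum set of $f(v)=\sqrt{g(v,v)}$ on $\cO$ is $K=\cO\cap V$.
By Proposition \ref{tight}, the superlevel sets of $f$ are connected, and so $K$ is connected.
Since $K=-K$, this excludes $\dim V=1$.
If $\dim V=2$, then $K$ is a whole circle. It is a retract of every sufficiently small superlevel set, so $H_1(K)$ injects into $H_1(\cO)=0$, which is absurd.
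The smallest eigenvalue is treated in the same way.

\smallskip

Finally, for groups that are not simple one can at most expect an even metric to be {\em isometric} to a bi-invariant one.
Indeed, let $\mathrm{K}$ be a compact simple Lie group with a bi-invariant metric. The formula
\[
(k_1,k_2)\cdot(x_1,x_2)=(k_1x_1k_2^{-1},k_2x_2)
\]
defines a simply transitive isometric action of $\mathrm{K}\times\mathrm{K}$ on the Riemannian product $\mathrm{K}\times\mathrm{K}$.
Pulling back the product metric by the orbit map of the identity, we obtain the left-invariant metric $|v_1-v_2|^2+|v_2|^2$. It is even, and it is not bi-invariant.

\end{document}
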